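\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sE}{\operatorname{E}}
\newcommand{\sP}{\operatorname{P}}

\begin{document}
\title{Exact stability conditions for a tandem network\\
       with feedback admission control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jobs enter a two-node tandem network at a rate that is a function of the second queue length. Leskel\"a determined the stability region for eventually vanishing rates, and left open the case of nonconvergent rates with the bottleneck at node~2. This paper shows that with the bottleneck at node~2, and for arbitrary input rates, stability is equivalent to the convergence of a series computed from finite matrices. Explicit criteria are derived for periodic rates and for rates of bounded variation. With the bottleneck at node~1, a critically loaded network is shown to be unstable under a moment condition, and possibly stable without it.
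\end{abstract}

\section{Introduction}
An admission controller that observes only a downstream buffer does not see the jobs it has most recently admitted. A backlog may therefore build up unnoticed, and keep feeding the observed buffer long after the input has been cut. This paper studies which control rules keep such a network stable.

The model is that of Leskel\"a~\cite{L}. Given $\mu_1,\mu_2>0$ and a function $\lambda\geq0$ on $\Z_+$ with $\lambda(0)>0$, let $X=(X_1,X_2)$ be the Markov process on $\Z_+^2$ with transitions
\[
(k,j)\to
\begin{cases}
(k+1,j) & \text{at rate } \lambda(j),\\
(k-1,j+1) & \text{at rate } \mu_1 1(k>0),\\
(k,j-1) & \text{at rate } \mu_2 1(j>0).
\end{cases}
\]
The coordinate $j$ will be called the \emph{level}. The process is irreducible, and it does not explode because the level jumps at a bounded rate. The system $S(\lambda,\mu_1,\mu_2)$ is \emph{stable} if $X$ is positive recurrent. Problem (P1) of~\cite{L} asks for all stable triples $(\lambda,\mu_1,\mu_2)$.

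Write $\rho=\mu_1/\mu_2$. Let $Z_n$ be a random variable on $\{0,\dots,n\}$ with $\sP(Z_n=j)$ proportional to $\rho^j$, and for $\rho<1$ let $\sP(Z=j)=(1-\rho)\rho^j$, $j\in\Z_+$. Theorems 3 and 4 of~\cite{L} state the following.
\begin{description}
\item[(L1)] For $\mu_1<\mu_2$, the system is stable if $\sE\lambda(Z)<\mu_1$ and unstable if $\sE\lambda(Z)>\mu_1$.
\item[(L2)] For $\mu_1\geq\mu_2$, the system is stable if $\varlimsup\sE\lambda(Z_n)<\mu_2$ and unstable if $\varliminf\lambda(n)>\mu_2$.
\end{description}
Theorem 5 of~\cite{L} is an exact characterization for eventually vanishing $\lambda$. Closing the gap in (L2) for nonconvergent $\lambda$ is posed there as an open problem, and no solution seems to have appeared.

Leskel\"a and Resing~\cite{LR} compute stationary characteristics of this network by censoring and matrix-geometric methods. The drift criterion of Neuts~\cite{N} has been extended to asymptotically homogeneous processes by Cordeiro, Kharoufeh, and Oxley~\cite{CKO}, and to critical drifts on a strip of finite width by Georgiou and Wade~\cite{GW}. For infinitely many phases, Foss, Shneer, and Tyurlikov~\cite{FST} and Kapodistria and Shneer~\cite{KS} give sufficient averaged drift conditions, assuming that the phase dynamics is eventually independent of the level. A general $\lambda$ offers no such homogeneity. Wang, Zhang, and Zhao~\cite{WZZ} express recurrence through monotone limits of truncated occupation times, which they evaluate for single-birth and single-death processes and on trees. Masuyama~\cite{M} uses monotonicity to control truncations of block-structured processes.

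This paper solves (P1) for all $\lambda$ when $\mu_1\geq\mu_2$. Theorem~\ref{the:main} gives a series, analogous to the classical one for birth--death processes, which decides stability and determines the probability of an empty network up to a factor independent of $\lambda$. Section~\ref{sec:explicit} derives explicit criteria, and solves (P1) for $\mu_1<\mu_2$ whenever $\sE Z\lambda(Z)<\infty$. Section~\ref{sec:sens} shows that stability is monotone in $\lambda$. It also shows that no condition on the tail of $\lambda$ alone, such as those in (L2), can be exact.

\section{A necessary and sufficient condition for stability}

\subsection{Networks with a ceiling}
Denote $o=(0,0)$, and let $T_o$ be the time of the first jump into $o$. The mean drift of a function $V$ under transition rates $q$ is $\Delta V(x)=\sum_{y\neq x}(V(y)-V(x))q(x,y)$.

\begin{definition}
For $n\geq1$, the network with \emph{ceiling} $n$ is the process $X^n$ on $(\Z_+\times\{0,\dots,n-1\})\cup\{(0,n)\}$ obtained from $X$ by redirecting every jump into level $n$ to the state $(0,n)$, and by suppressing arrivals in that state. Further, $X^\infty=X$.
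\end{definition}

Thus the content of node~1 is discarded whenever the ceiling is reached. For finite $n$, the process $X^n$ is irreducible and has bounded rates. From any state with $k\geq n$ it reaches the ceiling by at most $n$ consecutive services at node~1, and there are only finitely many other states. Hence $\sup_x\sE_xT_o<\infty$.

For $n\leq\infty$, define
\begin{gather*}
\nu^n(x)=\lambda(0)\sE_o\int_0^{T_o}1(X^n(t)=x)\,dt,\\
p^n_j=\nu^n(0,j),\qquad t^n_j=\sum_k\nu^n(k,j),\qquad M^n=\sum_jt^n_j,
\end{gather*}
and write $M=M^\infty$. Then $p^n_0=1$, and for finite $n$, $\nu^n$ is a finite invariant measure. The system is stable if and only if $M<\infty$, in which case $1/M$ is the stationary probability of $o$. The processes $X$ and $X^n$ agree until level $n$ is reached, and this time tends to infinity with $n$. Therefore
\begin{equation}\label{eq:fatou}
M\leq\varliminf M^n.
\end{equation}
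The criterion will be stated in terms of the numbers
\[
a_0=b_0=1,\qquad a_n=t^n_n=p^n_n,\qquad b_n=t^{2n}_n,\qquad n\geq1.
\]

These can be computed from $n\times n$ matrices indexed by $0,\dots,n-1$. Let $\Lambda=\operatorname{diag}(\lambda(i))$ and $U(i,j)=1(j=i+1)$, and let $D$ be the generator of the pure death process with unit rate. Let $G_n(i,j)$ be the probability that from $(1,i)$, node~1 first empties in the state $(0,j)$, without level $n$ having been reached. By the standard first-passage argument~\cite{N}, $G_n$ is the minimal nonnegative solution of
\[
G=(\Lambda+\mu_1I-\mu_2D)^{-1}(\mu_1U+\Lambda G^2),
\]
obtained by iteration from $G=0$. The process $X^n$ observed only while $k=0$, and killed at $(0,n)$, has generator $\Lambda G_n-\Lambda+\mu_2D$. Killing is certain, so that $H_n=(\Lambda-\Lambda G_n-\mu_2D)^{-1}$ exists. Without killing, the observed process has invariant measure $p^n$, and its balance equations read $(p^n_0,\dots,p^n_{n-1})H_n^{-1}=(0,\dots,0,\mu_2a_n)$. Hence
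\begin{equation}\label{eq:matrix}
a_n=\frac{1}{\mu_2H_n(n-1,0)},\qquad p^n_j=\frac{H_n(n-1,j)}{H_n(n-1,0)},\quad j<n.
\end{equation}
When $\mu_1=\mu_2$, formula~\eqref{eq:cut} below gives $b_n=p^{2n}_n+\dots+p^{2n}_{2n}$.

\subsection{The series criterion}

\begin{theorem}\label{the:main}
Let $\lambda$ be any nonnegative function with $\lambda(0)>0$.
\begin{enumerate}[(i)]
\item If $\mu_1>\mu_2$, then $S(\lambda,\mu_1,\mu_2)$ is stable if and only if $\sum a_n<\infty$. Moreover,
\[
\sum_{n=0}^\infty a_n\leq M\leq\frac{\mu_1}{\mu_1-\mu_2}\sum_{n=0}^\infty a_n.
\]
\item If $\mu_1=\mu_2$, then $S(\lambda,\mu_1,\mu_2)$ is stable if and only if $\sum b_n<\infty$. Moreover,
\[
\sum_{n=0}^\infty b_n\leq M\leq2\sum_{n=0}^\infty b_n.
\]
\end{enumerate}
\end{theorem}

The term $a_n$ involves only $\lambda(0),\dots,\lambda(n-1)$. As $\mu_1\to\infty$ we have $G_n\to U$, so that $a_n$ tends to $\lambda(0)\cdots\lambda(n-1)/\mu_2^n$, the term of the birth--death series.

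Two lemmas are needed for the proof. The first compares occupation times by a coupling in which one process waits for the other. Comparisons in a similar spirit are known for self-interacting random walks~\cite{HS}. Write $(k,j)\preceq(k',j')$ if
\[
j=j'\text{ and }k\leq k',\qquad\text{or}\qquad j<j'\text{ and }k=0.
\]

\begin{lemma}\label{lem:compare}
Let $Y$ and $Y'$ be networks with the same service rates, input rates $\lambda\leq\lambda'$, and ceilings $n\leq n'\leq\infty$. Assume that $Y'$ is recurrent. Let $u_m(x)$ and $u'_m(x)$ be their mean times at level $m$ before $T_o$ when started at $x\neq o$, and set $u_m(o)=u'_m(o)=0$. Then $u_m(x)\leq u'_m(x')$ whenever $x\preceq x'$. In particular, $t^n_m(\lambda)\leq t^{n'}_m(\lambda')$.
\end{lemma}
\begin{proof}
Construct a Markov process of pairs, started at $(x,x')$, as follows. While the levels are equal, the components use the same two service clocks, every arrival to the first is also an arrival to the second, and the second receives extra arrivals at the difference of the input rates. While the levels differ, the first component is frozen and the second moves with its own rates.

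The relation $\preceq$ is preserved. At equal levels this is clear for arrivals and for services at node~2. A service at node~1 with $0<k\leq k'$ raises both levels, and if the second component then hits its ceiling, so does the first. A service at node~1 with $0=k<k'$ leads to a pair with $j<j'$ and $k=0$. From such a pair the second level decreases only by unit steps, and when the levels meet again, $k=0\leq k'$.

The second component is a copy of $Y'$. Whenever it is at $o$, so is the first, and by recurrence the levels are equal for an infinite total time. Deleting the frozen periods therefore turns the first component into a copy of $Y$. Any time that this copy spends at level $m$ before hitting $o$ is also spent at level $m$ by the second component before it hits $o$. This proves the first claim. The second follows from $t^n_m=1(m=0)+\lambda(0)u_m(1,0)$.
\end{proof}

Raising the ceiling thus increases the time spent at each level. The next lemma gives a bound in the opposite direction for the time during which node~1 is empty.

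\begin{lemma}\label{lem:reverse}
For $1\leq n\leq N<\infty$ and $0\leq m\leq n$,
\begin{equation}\label{eq:cut}
t^N_m=\sum_{j=m}^N\rho^{m-j}p^N_j
\end{equation}
and
\begin{equation}\label{eq:reverse}
\sum_{j=m}^n\rho^{m-j}p^N_j\leq t^n_m.
\end{equation}
\end{lemma}
\begin{proof}
Balancing the flows between adjacent levels gives $\mu_1(t^N_j-p^N_j)=\mu_2t^N_{j+1}$ for $j<N$. Together with $t^N_N=p^N_N$, this yields~\eqref{eq:cut}.

Let $u=u_m$ be the bounded function of Lemma~\ref{lem:compare} for the process $X^n$. We first show that
\begin{equation}\label{eq:gain}
u(k,n-1)-u(0,n)\leq 1(m<n)\,\rho^{m-n}/\mu_2,\qquad k>0.
\end{equation}
Run $X^n$ from $(k,n-1)$ until node~1 is empty, which happens at the latest on reaching the ceiling. The state is then some $(0,j)$, and $u(0,j)\leq u(0,n)$ by Lemma~\ref{lem:compare}. Before that, the level moves as an $M/M/1$ queue with rates $\mu_1,\mu_2$ that has not yet hit $n$. Let $g(j)$ be the mean time this queue, started at $n-1$, spends at $j$ before hitting $n$. Counting crossings gives $\mu_1g(n-1)=1$, and $\mu_1g(j)=\mu_2g(j+1)$ for $j<n-1$. Thus $g(m)$ equals the right-hand side of~\eqref{eq:gain}, which proves that inequality.

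Extend $u$ by setting $u(k,j)=u(0,n)$ for all $j\geq n$, and consider its drift under $X^N$. Below level $n$ and at $(0,n)$, the drift is the same as under $X^n$. There it equals $-1(j=m)$, except that $\Delta u(o)=\lambda(0)u(1,0)=t^n_m-1(m=0)$. Above level $n$ the drift vanishes. At $(k,n)$ with $k>0$ it is $\mu_2$ times the left-hand side of~\eqref{eq:gain}, hence at most $\rho^{m-n}-1(m=n)$. Altogether,
\[
\Delta u(k,j)\leq t^n_m\,1((k,j)=o)-1(j=m)+\rho^{m-n}\,1(j=n,\,k>0).
\]
Because $u$ and the rates of $X^N$ are bounded, $\sum_x\nu^N(x)\Delta u(x)=0$. Therefore
\[
t^N_m-\rho^{m-n}(t^N_n-p^N_n)\leq t^n_m,
\]
and by~\eqref{eq:cut} this is~\eqref{eq:reverse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
It suffices to prove the bounds on $M$. The lower bounds are trivial if $M=\infty$. Otherwise $X$ is recurrent, and they follow because $a_n\leq t^\infty_n$ and $b_n\leq t^\infty_n$ by Lemma~\ref{lem:compare}.

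For the upper bounds, fix a finite $N$ and sum~\eqref{eq:cut} over $m$ to get
\[
M^N=\sum_{j=0}^N(1+\rho^{-1}+\dots+\rho^{-j})\,p^N_j.
\]
If $\rho>1$, the bracket is at most $\mu_1/(\mu_1-\mu_2)$, and $p^N_j\leq a_j$ by~\eqref{eq:reverse} with $m=n=j$. Now (i) follows from~\eqref{eq:fatou}.

If $\rho=1$, then for $m\leq N$,
\[
\sum_{j=m}^{\min(2m,N)}p^N_j\leq b_m.
\]
This is trivial for $m=0$, and it is~\eqref{eq:reverse} for $0<2m\leq N$. For $2m>N$ it reads $t^N_m\leq t^{2m}_m$, which holds by Lemma~\ref{lem:compare}. Each $j$ lies in $[m,2m]$ for $\lfloor j/2\rfloor+1\geq(j+1)/2$ values of $m$. Summing over $m$ thus gives $M^N\leq2\sum b_m$, and (ii) follows from~\eqref{eq:fatou}.
\end{proof}

\section{Explicit conditions for stability}\label{sec:explicit}
For structured input rates, the convergence of these series can be decided by drift arguments. We use Foster's criterion in the form of Tweedie~\cite{T}: the system is stable if some function with finite sublevel sets has drift bounded above by a negative constant outside a finite set.

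When $\mu_1>\mu_2$, fix $r\in(1/\rho,1)$ and let $\eta=(1-r)(\mu_1-\mu_2/r)>0$. Let $z\geq1$, and let $f(k,j)$ be either $z^kr^j$ or $z^{k+j}r^j$. The three transitions multiply $f$ by at most $z$, $r$ and $1/r$, respectively, so that
\begin{equation}\label{eq:expdrift}
\Delta f(k,j)\leq(\lambda(j)(z-1)-\eta)\,f(k,j),\qquad k>0.
\end{equation}

\subsection{Regenerative processes with nonnegative drift}
The following lemma will settle two critical cases.

\begin{lemma}\label{lem:walk}
Let $W$ be a process with jumps $\pm1$, started at an integer $k>0$, whose increments form i.i.d.\ cycles with a law not depending on $k$. Let $A$ and $B$ be the numbers of upward and downward jumps in a cycle. Assume that $\sE B\leq\sE A<\infty$, $\sE AB<\infty$ and $\sP(A>B)>0$. Then for all large $k$, the index $\tau$ of the cycle in which $W$ first hits zero has infinite mean.
\end{lemma}
\begin{proof}
Let $W_i$ be the value after $i$ cycles, and let
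\[
g(k,y)=\sum_{i\geq0}\sP(W_0,\dots,W_i\geq1,\ W_i=y).
\]
As in Spitzer~\cite[\S19]{S}, split each path at the first time it attains its minimum $v\in[1,\min(k,y)]$. The initial pieces have total probability at most one. By time reversal, the total probability of the final pieces is the mean number of weak maxima at height $y-v$ of the walk started at zero. This is at most $C=1/\sP(A>B)$, because a positive step after such a maximum rules out any further one. Hence $g(k,y)\leq C\min(k,y)$.

If $\sE\tau<\infty$, then Wald's identity gives $k\leq\sE W_\tau$. On the event $\{\tau=i,\,W_{i-1}=y\}$, the $i$-th cycle has $B_i\geq y$, and so $W_i\leq A_i$. Consequently,
\[
1\leq\frac1k\sum_{y\geq1}g(k,y)\sE(A;B\geq y)\leq C\sum_{y\geq1}\min(1,y/k)\sE(A;B\geq y).
\]
Since $\sum_y\sE(A;B\geq y)=\sE AB<\infty$, the right-hand side tends to zero as $k\to\infty$. The inequality thus fails for large $k$.
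\end{proof}

In both applications every cycle contains a jump of the level. These jumps occur at rate at most $\mu_1+\mu_2$, so the hitting time of zero has infinite mean as well.

\subsection{Periodic input rate function}
Assume that $\lambda(j)=\ell_j$ for $j\geq j_0\geq1$, where $(\ell_j)_{j\in\Z}$ has a period $L\geq2$ and mean $\bar\ell>0$. Let $\tilde X$ be the process on $\Z_+\times\Z$ with input rates $\ell_j$ in which node~2 serves at every level, and let $Y=(\tilde X_1,\tilde X_2\bmod L)$. This is a quasi-birth--death process with $L$ phases. Its phase generator for $k>0$ has a uniform stationary law, so by Neuts' criterion~\cite{N}, $Y$ is ergodic if and only if $\bar\ell<\mu_1$. In that case denote its stationary throughput by $\theta=\mu_1\sP(Y_1>0)$. The sufficiency part of the next result is an averaging principle of the kind found in~\cite{FST,KS}.

\begin{theorem}\label{the:periodic}
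Assume $\mu_1>\mu_2$, and let $\lambda$ be as above. Then $S(\lambda,\mu_1,\mu_2)$ is stable if and only if $\bar\ell<\mu_1$ and $\theta<\mu_2$.
\end{theorem}
\begin{proof}
Started above level $j_0$, the processes $X$ and $\tilde X$ agree until that level is hit. If $\bar\ell\geq\mu_1$, the fraction of time with $Y_1=0$ tends to zero, so that $\tilde X_2(t)/t\to\mu_1-\mu_2>0$ almost surely. From a high enough level, $X$ then avoids level $j_0$ forever with positive probability.

Let $\bar\ell<\mu_1$. Solving the Poisson equation of the phase generator gives a periodic $\phi$ such that $k+\phi(j)$ has drift $\bar\ell-\mu_1$ under $Y$ for $k>0$. By optional stopping, the mean time to empty node~1 from $(k,j)$ is $k/(\mu_1-\bar\ell)+O(1)$. Fix $y_0=(0,j_1)$ with $\ell_{j_1}>0$, and split the path of $Y$ into cycles at its returns to $y_0$. For small $s>0$, the function $e^{s(k+\phi(j))}$ satisfies a geometric drift condition for $k>0$. Hence the number of jumps in a cycle has all moments.

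If $\theta\geq\mu_2$, apply Lemma~\ref{lem:walk} to $W=\tilde X_2-j_0$. Here $\sE A-\sE B$ is $\theta-\mu_2$ times the mean cycle length. Also $\sP(A>B)>0$, since a cycle may consist of $L$ arrivals followed by $L$ services at node~1. Thus level $j_0$ has an infinite mean hitting time from some state, and the system is unstable.

If $\theta<\mu_2$, let $g(y)$ be the mean of $\int(\mu_11(Y_1(t)>0)-\theta)\,dt$, taken from the state $y$ up to the first jump into $y_0$. Then $g(y_0)=0$, and $g$ has drift $\theta-\mu_11(k>0)$ under $Y$. Stopping when node~1 empties shows that
\[
g(k,j)=\frac{\mu_1-\theta}{\mu_1-\bar\ell}\,k+O(1).
\]
Under $X$, the drift of $j+g(k,j)$ therefore equals $\theta-\mu_2$ for $j\geq j_0$, and is bounded for $j<j_0$. Let $V(k,j)=j+g(k,j)+Rr^j$. For $R$ large, \eqref{eq:expdrift} with $z=1$ gives $\Delta V\leq\theta-\mu_2$ whenever $k>0$. Also $\Delta V(0,j)\to\theta-\mu_2$ as $j\to\infty$, so Foster's criterion applies.
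\end{proof}

Alternating rates are the example used in~\cite{L} to illustrate the gap in (L2). For them the condition can be written out.

\begin{proposition}\label{pro:two}
Assume $\mu_1>\mu_2$ and $L=2$. Let $y$ be the unique root in $(0,1)$ of
\[
y(\alpha_0\alpha_1+\mu_2)=\mu_1,\qquad\text{where }\alpha_i=\sqrt{\mu_1+\mu_2+(1+y)\ell_i}.
\]
Then $S(\lambda,\mu_1,\mu_2)$ is stable if and only if
\[
\frac{\ell_0+\ell_1}{2}<\min\{\mu_1,\ \mu_2+(\mu_1-\mu_2)\chi\},\qquad
\chi=\frac{(\alpha_1-\alpha_0)^2}{2(\mu_1+\mu_2)(1-y)}.
\]
\end{proposition}
\begin{proof}
The root exists and is unique because $y(\alpha_0\alpha_1+\mu_2)$ increases on $[0,1]$ from zero to a value above $\mu_1$. Assume $\bar\ell<\mu_1$, and denote $q_i=\sP(Y=(0,i))$ and $v_i=\sP(Y_2=i)$ in stationarity. The bounded function given by $f(k,0)=\alpha_1(-y)^k$ and $f(k,1)=-\alpha_0(-y)^k$ has zero drift for $k>0$, while
\[
\Delta f(0,0)=\mu_1(\alpha_1-\alpha_0/y),\qquad\Delta f(0,1)=\mu_1(\alpha_1/y-\alpha_0).
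\]
Its stationary mean drift is zero, which gives
\[
q_0-q_1=\frac{(1+y)(\alpha_1-\alpha_0)}{(1-y)(\alpha_0+\alpha_1)}\,(q_0+q_1).
\]
Balancing the flows between the two phases, and through node~1, gives
\[
(\mu_1+\mu_2)(v_0-v_1)=\mu_1(q_0-q_1),\qquad\theta=\bar\ell-\tfrac12(\ell_1-\ell_0)(v_0-v_1).
\]
Using $\mu_1(q_0+q_1)=\mu_1-\theta$ and $(1+y)(\ell_1-\ell_0)=\alpha_1^2-\alpha_0^2$, we obtain $(1-\chi)(\mu_1-\theta)=\mu_1-\bar\ell$. Hence $\chi<1$, and $\theta<\mu_2$ is equivalent to $\bar\ell<\mu_2+(\mu_1-\mu_2)\chi$. Theorem~\ref{the:periodic} completes the proof.
\end{proof}

\begin{example}
For $\mu_1=2$, $\mu_2=1$ and $\ell_1=0$, the stability threshold is $\ell_0\approx2.30$, whereas (L2) is inconclusive for all $\ell_0\geq3/2$. For general $\ell_0,\ell_1,\mu_2$, letting $\mu_1\to\infty$ gives $\mu_1(1-y)\to2(\mu_2+\bar\ell)$ and
\[
(\mu_1-\mu_2)\chi\to\frac{(\ell_1-\ell_0)^2}{4(\mu_2+\bar\ell)}.
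\]
The limiting condition is $\sqrt{\ell_0\ell_1}<\mu_2$. For alternating rates, the single-server condition discussed in~\cite[Section 3.3]{L} is thus the correct limit.
\end{example}

\subsection{Input rate function of bounded variation}
For convergent $\lambda$, (L2) leaves only the limit $\mu_2$ undecided. The next theorem covers in particular all monotone rates with this limit. It shows, for instance, that rates equal to $\mu_2(1-c/j)$ for large $j$ give a stable system exactly when $c>1$.

\begin{theorem}\label{the:bv}
Assume $\mu_1>\mu_2$, $\lambda(j)\to\mu_2$ and $\sum|\lambda(j+1)-\lambda(j)|<\infty$. Choose $j_0$ so that $\lambda(j)>0$ for $j\geq j_0$. Then $S(\lambda,\mu_1,\mu_2)$ is stable if and only if
\begin{equation}\label{eq:bd}
\sum_{n\geq j_0}\ \prod_{j=j_0}^n\frac{\lambda(j)}{\mu_2}<\infty.
\end{equation}
\end{theorem}
\begin{proof}
Write $N=k+j$. We compare $N$ with a birth--death process, using a correction term that absorbs the difference between $\lambda(j)$ and $\lambda(N)$.

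Choose $z\in(1,\rho)$ with $(z-1)\sup\lambda<\eta$. For $k>0$, the drift of $z^k$ is $(z-1)(\lambda(j)-\mu_1/z)z^k$, and the coefficient of $z^k$ has a negative limit as $j\to\infty$. By~\eqref{eq:expdrift} we can choose $R_1$ and then $R_2$ so large that $\psi(k,j)=z^k(R_1+R_2r^j)$ satisfies $\Delta\psi\leq-2z^k$ for $k>0$. The rates and $\psi/z^k$ are bounded. Hence there are $\delta\in(0,\log z]$ and $C>0$ such that for every positive sequence $(c_N)$,
\begin{equation}\label{eq:psi}
\Delta(c_N\psi)\leq c_N(C-z^k)\qquad\text{if }c_{N\pm1}/c_N\in[e^{-2\delta},e^{2\delta}].
\end{equation}
The sequence
\[
\epsilon_N=\mu_2e^{\delta}e^{-\delta N}+\sum_{i\geq0}e^{-\delta|N-i|}\,|\lambda(i+1)-\lambda(i)|
\]
is summable, and its consecutive ratios lie in $[e^{-\delta},e^\delta]$. Since $e^\delta\leq z$,
\begin{equation}\label{eq:eps}
|\lambda(j)-\lambda(N)|+\mu_2e^\delta1(j=0)\leq\epsilon_Nz^k.
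\end{equation}

Let $(s_N)_{N\geq N_0}$ be positive with consecutive ratios in $[e^{-\delta},e^\delta]$. For $N\geq N_0$, put $F=\sum_{i=N_0}^{N-1}s_i$ and $V^\pm=F\pm\epsilon_Ns_N\psi$. For $N>N_0$ we have $\Delta F=\lambda(j)s_N-\mu_2s_{N-1}1(j>0)$. With $\lambda^\pm_N=\lambda(N)\pm C\epsilon_N$, \eqref{eq:psi} and~\eqref{eq:eps} then give
\begin{equation}\label{eq:pm}
\Delta V^+\leq\lambda^+_Ns_N-\mu_2s_{N-1},\qquad
\Delta V^-\geq\lambda^-_Ns_N-\mu_2s_{N-1}.
\end{equation}
We apply this to the sequences
\[
s^\pm_N(\kappa)=\sum_{n\geq N}\ \prod_{i=N+1}^n\frac{\kappa\lambda^\pm_i}{\mu_2},
\qquad\text{which satisfy}\qquad
s^\pm_{N-1}=1+\frac{\kappa\lambda^\pm_N}{\mu_2}s^\pm_N.
\]
For large $N$ they increase in $\kappa$, and for $\kappa<1$ they tend to $1/(1-\kappa)$ as $N\to\infty$. By the recursion we can thus fix $\kappa_0<1$ and $N_0$ so that the ratio condition holds for every $\kappa\in[\kappa_0,1]$ for which the sequence is finite. Enlarge $N_0$ so that $\lambda^-_N>0$ and $e^\delta\epsilon_N\psi(0,N)\leq1/2$ for $N\geq N_0$. Because $\sum\epsilon_N<\infty$, each of $s^\pm_{N_0}(1)$ is finite if and only if~\eqref{eq:bd} holds.

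If~\eqref{eq:bd} holds, take $s=s^+(1)$. Then $V^+\geq N-N_0$, and $\Delta V^+\leq-\mu_2$ for $N>N_0$ by~\eqref{eq:pm}. The system is therefore stable.

Conversely, assume stability, and take $s=s^-(\kappa)$ with $\kappa\in[\kappa_0,1)$. Then $\Delta V^-\geq-\mu_2$ for $N>N_0$. Let $x=(0,N_0+1)$, and let $T$ be the hitting time of $\{N=N_0\}$, so that $\sE_xT<\infty$. The rates are bounded and $V^-$ grows at most exponentially, so Dynkin's formula and $V^-\leq F$ give
\[
s_{N_0}/2\leq V^-(x)\leq\sE_xF(X(T\wedge t))+\mu_2\sE_xT.
\]
As $s$ is bounded, $F(X(T\wedge t))$ is at most a constant times one plus the number of arrivals before $T$, which is integrable. Letting $t\to\infty$ yields $s^-_{N_0}(\kappa)\leq2\mu_2\sE_xT$. Letting $\kappa\uparrow1$ proves~\eqref{eq:bd}.
\end{proof}

\subsection{Bottleneck at node 1}
Here (L1) leaves the case $\sE\lambda(Z)=\mu_1$, which is unstable for eventually vanishing $\lambda$ by~\cite[Theorem 5]{L}. That conclusion extends to all rates of subexponential growth, but not to all rates.

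\begin{theorem}\label{the:node1}
Assume $\mu_1<\mu_2$.
\begin{enumerate}[(i)]
\item If $\sE Z\lambda(Z)<\infty$, then $S(\lambda,\mu_1,\mu_2)$ is stable if and only if $\sE\lambda(Z)<\mu_1$.
\item There is a $\lambda$ with $\sE\lambda(Z)=\mu_1$ for which $S(\lambda,\mu_1,\mu_2)$ is stable.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By (L1) we may assume $\sE\lambda(Z)=\mu_1$. Let $J$ be an $M/M/1$ queue with rates $\mu_1,\mu_2$. Let $W$ jump up at rate $\lambda(J)$, and down whenever $J$ jumps up. Started at $(k,0)$, the processes $X$ and $(W,J)$ agree until $W$ hits zero. It suffices to check the assumptions of Lemma~\ref{lem:walk} for the cycles between returns of $J$ to zero.

The time $\zeta_j$ that $J$ spends at $j$ in a cycle has mean $\rho^j/\mu_1$. Thus $\sE A=\sE B=1/(1-\rho)$, and $\sP(A>B)>0$ because $\lambda(0)>0$. From $j\geq1$, the mean numbers of upward and downward jumps of $J$ until it hits zero are $\mu_1j/(\mu_2-\mu_1)$ and $\mu_2j/(\mu_2-\mu_1)$. The law of a busy period is invariant under time reversal. Counting separately the upward jumps after and before each instant spent at $j$ therefore gives
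\[
\sE\zeta_jB=\frac{\mu_1+\mu_2}{\mu_2-\mu_1}\,j\sE\zeta_j,\qquad j\geq1.
\]
As $\zeta_0$ is independent of $B$, it follows that $\sE AB=\sum_j\lambda(j)\sE\zeta_jB<\infty$.

(ii) Let $\lambda$ vanish above some $K$, with $\sE\lambda(Z)=\mu_1-2\epsilon$ and $\epsilon>0$. Then $M(\lambda)<\infty$ by (L1). For $n>K$, define $\lambda_n(j)=\lambda(j)+\epsilon1(j=n)/\sP(Z=n)$, so that $\sE\lambda_n(Z)=\mu_1-\epsilon$. We claim that
\begin{equation}\label{eq:claim}
\varlimsup M(\lambda_n)\leq M(\lambda).
\end{equation}
Below, $C$ denotes constants independent of $n$. Take the Lyapunov function of~\cite[Section 2]{L}, namely $V(k,j)=k+\sum_{i<j}w(i)$ with
\[
w(i)=\sum_{l=0}^i\Bigl(1-\frac{\lambda_n(l)+\epsilon/2}{\mu_1}\Bigr)\rho^{l-i}.
\]
Its drift under $\lambda_n$ is $-\epsilon/2+\mu_1(1-w(j))1(k=0)$, and
\[
\epsilon/2-\mu_1\rho^{i+1}\leq\mu_1(1-\rho)\rho^iw(i)\leq\mu_1.
\]
Hence $-C\leq V\leq k+C\rho^{-j}$ and $\Delta V\leq-\epsilon/2+C1_F$, where $F=\{0\}\times[0,j_0]$ does not depend on $n$. For $n>j_0$, the probability of descending directly from a state of $F$ to $o$ is bounded away from zero. The mean time in $F$ before $T_o$ is thus at most $C$, and Dynkin's formula gives $\sE_{(k,j)}T_o\leq C(k+\rho^{-j})$ under $\lambda_n$.

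Consider a cycle from $o$ to $o$ under $\lambda$. Let $A$ be its number of arrivals, and let $E_n$ be the event that it reaches level $n$. The two systems agree until that level is reached, so
\[
M(\lambda_n)\leq M(\lambda)+C\sE(A;E_n)+C\rho^{-n}\sP(E_n).
\]
There are no arrivals above level $K$. An excursion above $K$ can therefore reach $n$ only if it starts from a state $(k,K)$ with $k\geq n-K$. It then does so with probability at most $\rho^{n-K-1}$, because $\rho^{-j}$ has nonpositive drift for $j>0$. Thus
\[
\sP(E_n)\leq\rho^{n-K-1}\frac{\mu_1}{\lambda(0)}\sum_{k\geq n-K}\nu^\infty(k,K)=o(\rho^n).
\]
Since $\sE A<\infty$, this proves~\eqref{eq:claim}.

Start from $\lambda^{(0)}(j)=\mu_11(j=0)$ and repeat the construction, choosing $n$ at each step so large that $M(\lambda^{(i+1)})\leq M(\lambda^{(i)})+2^{-i}$. Each step halves $\mu_1-\sE\lambda^{(i)}(Z)$, so the increasing limit $\lambda^*$ satisfies $\sE\lambda^*(Z)=\mu_1$. It agrees with $\lambda^{(i)}$ on ever longer initial segments. As in~\eqref{eq:fatou}, we conclude that $M(\lambda^*)\leq\varliminf M(\lambda^{(i)})<\infty$.
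\end{proof}

\section{Sensitivity analysis with respect to the input rates}\label{sec:sens}
It was shown in~\cite{L} that a faster server can make the network unstable. Stricter admission control never has this effect.

\begin{proposition}
For all $\mu_1,\mu_2>0$ and $\lambda\leq\lambda'$ with $\lambda(0)>0$,
\[
S(\lambda',\mu_1,\mu_2)\text{ is stable}\implies S(\lambda,\mu_1,\mu_2)\text{ is stable}.
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:compare} with $n=n'=\infty$ gives $M(\lambda)\leq M(\lambda')$.
\end{proof}

The conditions in (L2) and in Theorems~\ref{the:periodic} and~\ref{the:bv} ignore any finite number of values of $\lambda$. The following application of Theorem~\ref{the:main} shows that a general criterion cannot do so, even for bounded rates.

\begin{proposition}\label{pro:tail}
Assume $\mu_1>\mu_2$. There are bounded functions $\lambda$ and $\lambda'$, differing only at zero, such that $S(\lambda,\mu_1,\mu_2)$ is stable and $S(\lambda',\mu_1,\mu_2)$ is not.
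\end{proposition}
\begin{proof}
For $n\geq2$, let $h_n$ be the probability of reaching level $n$ before $o$ from $(1,0)$. Let $d_n$ be the probability of reaching $o$ before level $n$ from $(0,n-1)$. Counting visits to the ceiling gives
\[
a_n=\frac{\lambda(0)h_n}{\mu_2d_n}.
\]
With $r$ and $\eta$ as in~\eqref{eq:expdrift}, set
\[
\beta=\eta/\mu_1,\quad c=\mu_2(1+1/\beta)(1/r-1),\quad z=1+\eta/(2c),\quad Q=1+c/\mu_2,
\]
and choose $\delta\in(0,1)$ with $Q^\delta<z$. Let $n_i=2^{2^i}$. Define $\lambda=c$ at zero and on the blocks $(n_i,(1+\delta)n_i]$, $i\geq1$, and $\lambda=0$ elsewhere.

Fix $i\geq2$ and put $m=2n_{i-1}=2\sqrt{n_i}$, so that $\lambda$ vanishes on $(m,n_i]$. The drift of $z^{k+j}$ is at most $\lambda(j)(z-1)z^{k+j}$. By~\eqref{eq:expdrift}, the function $z^{k+j}(1+r^{j-m})$ thus has nonpositive drift for $k>0$ and $j\leq n_i$. A busy period of node~1 that begins below level $n_i$ begins at some $(1,j)$ with $j\leq m$. It therefore reaches level $n_i$ with probability at most $2z^{m+1}r^{-m}z^{-n_i}$. If it does not, it is followed by a direct descent to $o$ with probability at least $Q^{-m}$. Hence
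\[
h_{n_i}\leq2z(zQ/r)^mz^{-n_i}.
\]
For $n_i\leq n<n_{i+1}$ we have $h_n\leq h_{n_i}$, and direct descent gives $d_n\geq Q^{-m-\delta n_i}$. These fewer than $n_i^2$ values of $n$ contribute at most $e^{O(\sqrt{n_i})}(Q^\delta/z)^{n_i}$ to $\sum a_n$. By Theorem~\ref{the:main}, $S(\lambda,\mu_1,\mu_2)$ is stable.

Now let $\lambda'(0)=R$, with $\lambda'=\lambda$ elsewhere, and consider $n=\lfloor(1+\delta)n_i\rfloor+1$. At the levels of a block, the function $r^j(1+\beta1(k=0))$ has drift at most $(\mu_1\beta-\eta)r^j=0$ for $k>0$. For $k=0$ its drift is zero by the choice of $c$. Optional stopping gives
\[
d_n\leq(1+\beta)r^{n-1-n_i}.
\]
Fix an integer $K$ with $K(1-1/\rho)>1$. From $(1,0)$, the first $Kn$ transitions are all arrivals with probability $(1+\mu_1/R)^{-Kn}$. Node~1 then remains busy for at least $Kn$ services. By the law of large numbers, the level reaches $n$ during these services with probability tending to one. Thus $h_n\geq\frac12(1+\mu_1/R)^{-Kn}$ for large $n$. If $R$ is so large that $(1+\mu_1/R)^{2K}<r^{-\delta}$, then $a_n\to\infty$ along these $n$, and $S(\lambda',\mu_1,\mu_2)$ is unstable by Theorem~\ref{the:main}.
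\end{proof}

\section{Conclusion}
With the bottleneck at node~2, stability of the network was characterized for every input rate function by a series of birth--death type. Its terms are given by~\eqref{eq:matrix} rather than by a closed product, and by Proposition~\ref{pro:tail} their dependence on the initial values of $\lambda$ cannot be removed. For $\mu_1>\mu_2$, explicit criteria were obtained for periodic rates and for rates of bounded variation.

The only triples not covered by (L1) and Theorems~\ref{the:main} and~\ref{the:node1} have $\mu_1<\mu_2$, $\sE\lambda(Z)=\mu_1$ and $\sE Z\lambda(Z)=\infty$. This class contains stable systems, and an explicit test for it is not given here. Larger networks and nonexponential service times also remain to be treated.

\end{document}
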